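\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D^{(2)}}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sO}{\mathscr O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
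\newcommand{\fd}{\mathfrak d}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ua}{\underline{\mathfrak a}}
\newcommand{\ub}{\underline{\mathfrak b}}
\newcommand{\vp}{\varphi}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{Sharp subadditivity formulas for test ideals, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smolkin's subadditivity formula for test ideals on a singular variety uses a Cartier algebra $\sD$ as its correction term. We strengthen his lower bound for $\sD$, and obtain subadditivity formulas with a power of the Jacobian ideal inside the test ideal. For hypersurfaces of dimension $d\ge 2$ in characteristic $p$, the optimal exponent is $1+(d-2)/p$. The integral closure of the Jacobian ideal is a valid correction term in dimension at most two. In each higher dimension it fails in every characteristic. For reductions from characteristic zero, we remove the $\mathbb Q$-Gorenstein hypothesis from Smolkin's comparison theorem, at an arbitrarily small cost in the exponent. Finally, we show that an $F$-finite reduced ring whose test ideals are subadditive is regular, and we prove Smolkin's conjecture that $\sD$ is the full Cartier algebra only for regular rings.
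\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be an $F$-finite reduced ring of characteristic $p>0$. If $R$ is regular, then Hara and Yoshida \cite{HY} showed that its (big) test ideals are \emph{subadditive}:
\begin{equation}\label{eq:subadd}
\tau(\fa^s\fb^t)\subseteq\tau(\fa^s)\,\tau(\fb^t).
\end{equation}
This is the counterpart of a theorem of Demailly, Ein and Lazarsfeld on multiplier ideals \cite{DEL}, which underlies the uniform bounds on symbolic powers in \cite{ELS}.

On a singular variety the formula has to be corrected. Takagi \cite{Tak06} proved that it suffices to multiply the left-hand side by the Jacobian ideal $\fj$. In characteristic zero, Eisenstein \cite{Eis} replaced $\fj$ by its integral closure $\overline{\fj}$ on $\mathbb Q$-Gorenstein varieties. Takagi \cite{Tak13} extended this to log pairs, with a correction term placed inside the multiplier ideal. He remarked there that he did not know how to reach $\overline{\fj}$ using test ideals.

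Smolkin \cite{Smo20} introduced a subalgebra $\sD$ of the full Cartier algebra $\sC$ and proved that
\begin{equation}\label{eq:smolkin}
\tau(\sD,\fa^s\fb^t)\subseteq\tau(\fa^s)\,\tau(\fb^t).
\end{equation}
The strength of this formula depends on the size of $\sD$, for which he gave two bounds. The first is $\sC_e\cdot\fj^{[q]}\subseteq\sD_e$, where $q=p^e$; it recovers Takagi's formula. The second is $\overline{\fj}\,\tau(\fa^s\fb^t)\subseteq\tau(\sD,\fa^s\fb^t)$, for data reduced modulo $p\gg0$ from a $\mathbb Q$-Gorenstein variety of characteristic zero. He also conjectured that $\sD=\sC$ only when $R$ is regular, and proved this for $\mathbb Q$-Gorenstein toric rings. Later work, such as \cite{CRS, Smo24}, concerns rings on which $\sD$ is $F$-regular or $F$-split. As far as we know, the two bounds have not been improved and the conjecture has remained open.

We begin by lowering the exponent $q$ in the first bound to $q-1$. In Theorems A and B, the ring $R$ may be any localization of a reduced equidimensional affine algebra over a perfect field; see Setting~\ref{set:main} for the general hypotheses. From the Jacobian matrix we construct ideals $\fj_e$. They contain $\delta^{q-1}$ for each of the minors $\delta$ generating $\fj$, so they contain $\fj^{[q]}$.

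\begin{theoremA}[Theorem~\ref{thm:main}]
For every $e>0$ we have $\sC_e\cdot\fj_e\subseteq\sD_e$.
\end{theoremA}

This bound is exact for a family of complete intersections of arbitrary codimension, in the sense of Proposition~\ref{prop:exact}. It also lets us move the Jacobian ideal inside the test ideal, with no hypothesis on $p$ or on the canonical divisor.

\begin{theoremB}[Theorems~\ref{thm:exponent} and \ref{thm:hermitian}]
Let $d=\dim R$. If $d\geq2$ and either $R$ is a hypersurface or $p=2$, set $c=1+(d-2)/p$. Otherwise set $c=\ceil{d/2}$. Then
\[
\tau(\fj^{\,c}\fa^s\fb^t)\subseteq\tau(\sD,\fa^s\fb^t)\subseteq\tau(\fa^s)\,\tau(\fb^t).
\]
For every $p$ and every $d\ge2$, the exponent $1+(d-2)/p$ is optimal. The formula
\[
\overline{\fj}\,\tau(\fa^s\fb^t)\subseteq\tau(\fa^s)\,\tau(\fb^t)
\]
holds whenever $d\le2$. For every $p$ and every $d\geq3$, it fails on some normal hypersurface of dimension $d$.
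\end{theoremB}

The last assertion explains the difficulty noted by Takagi. For reductions from characteristic zero the exponent can be taken close to $1$ in any dimension.

\begin{theoremC}[Theorem~\ref{thm:modp}]
Let $R$ be a normal domain of finite type over a field of characteristic zero. Fix nonzero ideals $\fa,\fb$, rational numbers $s,t\ge0$, and $c>1$. After reduction modulo $p\gg0$ we have
\[
\tau(\fj^{\,c}\fa^s\fb^t)\subseteq\tau(\sD,\fa^s\fb^t).
\]
If $R$ is $\mathbb Q$-Gorenstein, then one may take $c=1$.
\end{theoremC}

The case $c=1$ contains Smolkin's second bound, since $\overline{\fj}\,\tau(\fa^s\fb^t)\subseteq\tau(\fj\,\fa^s\fb^t)$. In both his result and ours, the excluded primes have to depend on $\fa^s\fb^t$ (Examples~\ref{ex:cubic} and \ref{ex:codim2}).

Our last theorem says that a correction is needed at every singular point. In particular, it proves \cite[Conjecture 7.1]{Smo20}.

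\begin{theoremD}[Theorem~\ref{thm:converse}]
Let $R$ be an $F$-finite ring and fix $q=p^e>1$. Then $R$ is regular if and only if $\sD_e=\sC_e$. If $R$ is reduced, then it is regular if and only if \eqref{eq:subadd} holds for principal ideals with $s=t=1/q$.
\end{theoremD}

The closest earlier converse that we know is due to Takagi and Watanabe \cite[\S2]{TW}. It concerns multiplier ideals on normal $\mathbb Q$-Gorenstein surfaces.

We leave two questions open. We do not determine the optimal exponent in Theorem B when $p>2$, $d\ge3$ and the codimension is at least two, although Example~\ref{ex:codim2} shows that it can exceed $1+(d-2)/p$. We also do not know whether $c=1$ is always allowed in Theorem C.

Section 2 contains background and a description of $\sD$ that needs no ground field. In Section 3 we prove Theorem A and the containments of Theorem B. Section 4 treats reduction from characteristic zero, and Section 5 contains the examples. Section 6, which depends only on Section 2, proves Theorem D.

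\section{Background on test ideals and the diagonal Cartier algebra}

Unless stated otherwise, rings are Noetherian and $F$-finite of characteristic $p>0$, hence excellent \cite{Kun76}, and $q=p^e$. Such a ring is regular if and only if $F^e_*R$ is projective for some, or every, $e>0$ \cite{Kun69}. Our reference for integral closures and reductions is \cite{SH}.

We regard an element of $\sC_e=\sC_e^R=\Hom_R(F^e_*R,R)$ as an additive map $\vp\colon R\to R$ with $\vp(a^qb)=a\vp(b)$. We write $\vp\cdot z$ for the map $a\mapsto\vp(za)$. For $f\in R$ we put
\[
\sC_e(f)=\{\vp(f)\mid\vp\in\sC_e\},
\]
and for an ideal $\fa$ we put $\sC_e(\fa)=\sum_{f\in\fa}\sC_e(f)$. These are ideals, and they commute with localization. If $R$ is regular, then $\sC_e(\fa)$ is the smallest ideal $\fb$ with $\fa\subseteq\fb^{[q]}$ \cite{BMS}. If $R$ is a normal domain, then the maps in $\sC_e$ extend to the fraction field. Localizing at primes of height one shows that
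\begin{equation}\label{eq:div}
\sC_e(R(qD))\subseteq R(D)
\end{equation}
for every Weil divisor $D$.

A \emph{Cartier algebra} is a graded subring $\sA$ of $\sC=\bigoplus_e\sC_e$, under composition, with $\sA_0=R$. Let $R$ be reduced. We call $\sA$ \emph{nondegenerate} if it contains a map of positive degree that is nonzero at every minimal prime. In that case there is a smallest ideal $\tau(\sA)$ that contains a regular element and is mapped into itself by $\sA$. It commutes with localization \cite{Sch, Bli}.

In a formal product $\ua=\prod\fa_i^{t_i}$, we always assume that $t_i\ge0$ and that each $\fa_i$ contains a regular element. We write $\tau(\sA,\ua)$ for the test ideal of $\bigoplus_e\sA_e\cdot\prod\fa_i^{\ceil{t_i(q-1)}}$, and we omit $\sA$ when $\sA=\sC$. The ring $R$ is \emph{strongly $F$-regular} if $\tau(R)=\tau(\sC)$ is the unit ideal. It is then a product of normal domains. The next two lemmas are standard.

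\begin{lemma}\label{lem:compare}
Let $\sA,\sB$ be nondegenerate Cartier algebras on a reduced ring. Let $g$ be a regular element and $w$ any element. If $\sA_e\cdot gw^q\subseteq\sB_e$ for all $e>0$, then $w\,\tau(\sA,\ua)\subseteq\tau(\sB,\ua)$.
\end{lemma}

\begin{proof}
Absorb $\ua$ into both algebras, and choose a regular element $h\in\tau(\sB)$. The ideal $T=\sum_{e>0}\sA_e(gh)$ is stable under $\sA$ and lies in no minimal prime, so it contains $\tau(\sA)$. Moreover $wT=\sum_{e>0}\sA_e(gw^qh)\subseteq\tau(\sB)$.
\end{proof}

For example, let $\fb$ contain a regular element and let $w\in\overline{\fb}$. Then some regular $g$ satisfies $gw^q\in\fb^q$ for all $q$. Hence
\begin{equation}\label{eq:closure}
\overline{\fb}\,\tau(\ua)\subseteq\tau(\fb\,\ua).
\end{equation}

\begin{lemma}\label{lem:principal}
If $R$ is strongly $F$-regular and $f$ is a regular element, then $\tau(f^{1/q})=\sC_e(f)$.
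\end{lemma}

\begin{proof}
Let $\psi\in\sC_e$ and $\vp\in\sC_{e'}$, and put $q'=p^{e'}$ and $m=\ceil{(q'-1)/q}$. Since $mq+1\ge q'$, we have
\[
\vp(f^m\psi(f))=\vp\psi(f^{mq+1})=\theta(f^{q'})
\]
for some $\theta\in\sC_{e+e'}$. The map $a\mapsto\theta(a^{q'})$ lies in $\sC_e$. Thus $\sC_e(f)$ is stable under the maps defining $\tau(f^{1/q})$. It contains a regular element, so it contains $\tau(f^{1/q})$.

Conversely, let $h\in\tau(f^{1/q})$ be regular. Since $\tau(R)=R$, we can write $1=\sum\theta_i(h)$ with $\theta_i\in\sC_{e_i}$. Then $\psi(f)=\sum\psi\theta_i(f^{p^{e_i}}h)$ lies in $\tau(f^{1/q})$.
\end{proof}

\begin{definition}\label{def:D}
Let $\sD_e$ be the set of $\vp\in\sC_e$ for which there are finitely many $\alpha_i,\beta_i\in\sC_e$ with
\[
\vp(ab)=\sum_i\alpha_i(a)\beta_i(b)\qquad\text{for all }a,b\in R.
\]
Let $\fs_e$ be the ideal of those $z\in R$ for which there are finitely many $m_i\in R$ and $\alpha_i\in\sC_e$ with
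\[
za=\sum_i m_i\,\alpha_i(a)^q\qquad\text{for all }a\in R.
\]
\end{definition}

Thus $z\in\fs_e$ if and only if multiplication by $F^e_*z$ on $F^e_*R$ factors through a free $R$-module. Both $\sD_e$ and $\fs_e$ commute with localization, and $\sD=\bigoplus_e\sD_e$ is a Cartier algebra.

Suppose $R$ is essentially of finite type over a perfect field $k$. Smolkin defines $\sD_e$ as the set of maps that lift along the multiplication $R\otimes_kR\to R$. This agrees with Definition~\ref{def:D}, because $\sC_e^{R\otimes_kR}=\sC_e^R\otimes_k\sC_e^R$ by \cite[Corollary 3.10]{Smo20}.

\begin{lemma}\label{lem:stable}
We have $\sC_e\cdot\fs_e\subseteq\sD_e$, and $\fs_e\,a\subseteq\sC_e(a)^{[q]}$ for all $a\in R$. If $R$ is regular, then $\fs_e=R$. If $R$ is reduced, then $\fs_e$ contains a regular element.
\end{lemma}

\begin{proof}
With the notation of the definition, $\vp(zab)=\sum_i\alpha_i(a)\vp(m_ib)$. This gives the first containment, and the second is immediate. The ideal $\fs_e$ is the unit ideal at every prime where $F^e_*R$ is free, which gives the last two assertions.
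\end{proof}

In particular, $\sD$ is nondegenerate on a reduced ring. Smolkin's formula \eqref{eq:smolkin} holds on any such ring. Indeed, let $\vp\in\sD_e$, $a\in\fa^{\ceil{s(q-1)}}\tau(\fa^s)$ and $b\in\fb^{\ceil{t(q-1)}}\tau(\fb^t)$. Then $\vp(ab)=\sum\alpha_i(a)\beta_i(b)$ lies in $\tau(\fa^s)\tau(\fb^t)$, and \eqref{eq:smolkin} follows by minimality.

\section{Higher Jacobian ideals and subadditivity}

\begin{setting}\label{set:main}
$S$ is a regular domain with a $p$-basis $x_1,\dots,x_n$. That is, the monomials $x^\alpha$ with $0\le\alpha_j<p$ form a basis of $S$ over $S^p$. The ideal $I=(f_1,\dots,f_m)$ is radical, all of its minimal primes have height $r\ge1$, and $R=S/I$. We let $M=(\partial f_i/\partial x_j)$, a matrix over $R$, and we let $\fj$ be the ideal of $r\times r$ minors of $M$. We call $R$ a \emph{hypersurface} if $r=1$.
\end{setting}

For example, $S$ may be a localization of a polynomial ring over a perfect field, in which case $\fj$ is the usual Jacobian ideal. It may also be a power series ring over an $F$-finite field. Since every field is separable over $\mathbb F_p$, the conormal sequence shows that $M$ has rank $r$ at each minimal prime of $R$, and that $\fj$ defines the singular locus.

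\subsection{The main containment}

\begin{definition}
Consider the linear forms $\ell_i=\sum_jM_{ij}\xi_j$ in the ring $R[\xi_1,\dots,\xi_n]/(\xi_1^q,\dots,\xi_n^q)$. We let $\fj_e\subseteq R$ be the ideal generated by the coefficients of all products $\ell_{i_1}\cdots\ell_{i_{r(q-1)}}$.
\end{definition}

This ideal does not depend on the choice of generators of $I$, and it commutes with localization.

\begin{theorem}\label{thm:main}
In Setting~\ref{set:main} we have $\fj_e\subseteq\fs_e$. Consequently $\sC_e\cdot\fj_e\subseteq\sD_e$.
\end{theorem}

\begin{proof}
The ring $S$ is free over $S^q$ on the monomials $x^\alpha$ with $0\le\alpha_j<q$. Hence there is a homomorphism of $S^q$-algebras
\[
T\colon S\to S[\xi]/(\xi_1^q,\dots,\xi_n^q),\qquad x_j\mapsto x_j+\xi_j.
\]
Write $T(b)=\sum_\mu D_\mu(b)\xi^\mu$. Modulo $I$, the element $T(f_i)$ is $\ell_i$ plus terms of higher degree in $\xi$.

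Let $z$ be the coefficient of $\xi^\mu$ in $\ell_{i_1}\cdots\ell_{i_{r(q-1)}}$, where $|\mu|=r(q-1)$. Put $h=f_{i_1}\cdots f_{i_{r(q-1)}}$. Comparing terms of lowest degree in $T(ha)=T(h)T(a)$ gives
\[
D_\mu(ha)\equiv za\pmod I\qquad\text{for all }a\in S.
\]
Since $D_\mu$ is $S^q$-linear, we can write $D_\mu(b)=\sum_\alpha x^\alpha\psi_\alpha(b)^q$ with $\psi_\alpha\in\sC_e^S$.

We claim that $hI\subseteq I^{[q]}$. By flatness of Frobenius, $I^{[q]}$ and $I$ have the same associated primes. At each of them $I$ is generated by $r$ elements, so $I^{r(q-1)+1}\subseteq I^{[q]}$ there. This proves the claim.

It follows that $\psi_\alpha\cdot h$ maps $I$ into $I$, so it induces a map $\vp_\alpha\in\sC_e^R$. In $R$ we now have $za=\sum_\alpha x^\alpha\vp_\alpha(a)^q$ for all $a$. Thus $z\in\fs_e$. The second assertion follows from Lemma~\ref{lem:stable}.
\end{proof}

The observation that $I^{r(q-1)}$ produces maps compatible with $I$ also underlies the test ideals along a subscheme in \cite[\S4]{Smo20}. The inclusion $\fj^{[q]}\subseteq\fs_e$ for affine algebras is implicit in Hochster and Huneke's Noether normalization argument \cite[Theorem 3.4]{HH02}.

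To find elements of $\fj_e$ we use an identity that goes back to Glynn \cite{Gly} for $q=p$. If $N$ is an $r\times r$ matrix over an $\mathbb F_p$-algebra, then
\begin{equation}\label{eq:glynn}
\prod_{i=1}^r\Big(\sum_jN_{ij}\eta_j\Big)^{q-1}\equiv\det(N)^{q-1}(\eta_1\cdots\eta_r)^{q-1}\pmod{\eta_1^q,\dots,\eta_r^q}.
\end{equation}
Indeed, $\GL_r(\overline{\mathbb F}_p)$ acts on the socle of $\overline{\mathbb F}_p[\eta]/(\eta_1^q,\dots,\eta_r^q)$ by a character. This character is trivial on $\SL_r$ and equals $\det^{q-1}$ on diagonal matrices. So \eqref{eq:glynn} holds for invertible matrices over $\overline{\mathbb F}_p$, and hence as a polynomial identity.

Following Hern\'andez, Teixeira and Witt \cite{HTW}, we write $\fa^{[q-1]}=\prod_{i=0}^{e-1}(\fa^{p-1})^{[p^i]}$. We need one more piece of terminology. Let $A_0,A_1$ be $r\times m$ matrices over $R$ that agree outside their last rows. Let $B_0,B_1$ be $n\times r$ matrices that agree outside their last columns. We call the ideal generated by the four elements $\delta_{ij}=\det(A_iMB_j)$ a \emph{pencil ideal}. It is contained in $\fj$.

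\begin{proposition}\label{prop:elements}
Work in Setting~\ref{set:main}.
\begin{enumerate}
\item[(a)] If $A$ and $B$ are $r\times m$ and $n\times r$ matrices over an $R$-algebra $R'$, then $\det(AMB)^{q-1}\in\fj_eR'$. In particular, $\fj^{[q]}\subseteq\fj_e$.
\item[(b)] If $I$ is principal or $p=2$, then $\fj^{[q-1]}\subseteq\fj_e$.
\item[(c)] If $\fd$ is a pencil ideal, then $\fd^{q-1}\subseteq\fj_e$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The coefficients of $\prod_{i}(\sum_kA_{ik}\ell_k)^{q-1}$ lie in $\fj_eR'$. The substitution $\xi=B\eta$ carries $(\xi_1^q,\dots,\xi_n^q)$ into $(\eta_1^q,\dots,\eta_r^q)$. Now apply \eqref{eq:glynn} with $N=AMB$.

(b) If $I=(f_1)$, let $\theta=\ell_1^{p-1}$. If $p=2$, let $\theta=\det(AMB)$, where the entries of $A$ and $B$ are indeterminates. In both cases $\theta$ has degree less than $p$ in each variable, and its coefficients generate $\fj^{p-1}$. By uniqueness of base $p$ expansions, the coefficients of $\theta\,\theta^p\cdots\theta^{q/p}$ generate $\fj^{[q-1]}$. They lie in $\fj_e$, by definition in the first case and by (a) in the second.

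(c) The polynomial $\delta=\delta_{00}+y\delta_{10}+z\delta_{01}+yz\delta_{11}$ has the form $\det(AMB)$ over $R[y,z]$. So the coefficients of $\delta^{q-1}$ lie in $\fj_e$. At a minimal prime $M$ has rank $r$, so there we can write $\delta_{ij}=a_ib_j$ and $\delta=(a_0+ya_1)(b_0+zb_1)$. Recall that $\binom{q-1}{i}\equiv(-1)^i$ modulo $p$.

Take a product of $q-1$ of the generators of $\fd$. Suppose $i$ of its factors have first index $1$ and $j$ have second index $1$. At every minimal prime, this product equals $(-1)^{i+j}$ times the coefficient of $y^iz^j$ in $\delta^{q-1}$. Since $R$ is reduced, the same equality holds in $R$.
\end{proof}

\subsection{Powers of the Jacobian ideal}\label{ss:grass}
The following description of pencil ideals is also valid in characteristic zero. Let $Y\to\Spec R$ be a birational morphism such that $Y$ is reduced and $\fj\sO_Y$ is invertible. The $r\times r$ minors of $M$ define a morphism from $Y$ to a projective space. At the generic points of $Y$, and hence everywhere, it factors through the Segre--Pl\"ucker embedding of a product of Grassmannians. This gives a morphism
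\[
h\colon Y\to\mathbb G=\Gr(r,m)\times\Gr(r,n).
\]
By the Cauchy--Binet formula, $\det(AMB)$ is a local generator of $\fj\sO_Y$ times the pullback of $\alpha_A\beta_B$. Here $\alpha_A$ and $\beta_B$ are the Pl\"ucker sections on the two factors defined by $A$ and $B$.

Over a field, choose $A_0,A_1$ so that the $r+1$ rows involved are linearly independent. Then $\alpha_{A_0}$ and $\alpha_{A_1}$ define distinct prime Schubert divisors. If $m=r$, we instead take $A_0=A_1$ invertible, and these divisors are empty. Choose $B_0,B_1$ in the same way. The common zero locus $Z$ of the four sections $\alpha_{A_i}\beta_{B_j}$ then has codimension at least two in $\mathbb G$. The group $\Gamma=\GL_m\times\GL_n$ acts transitively on $\mathbb G$, and it carries such a choice of matrices to another one.

\begin{theorem}\label{thm:exponent}
Work in Setting~\ref{set:main} and let $d=\dim R$. The containment
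\[
\tau(\fj^{\,c}\ua)\subseteq\tau(\sD,\ua)
\]
holds for every formal product $\ua$ in each of the following cases:
\begin{enumerate}
\item[(a)] $c=1+(d-2)/p$, where $d\ge2$ and either $r=1$ or $p=2$;
\item[(b)] $c=\ceil{d/2}$.
\end{enumerate}
In particular, if $d\le2$, then $\overline{\fj}\,\tau(\fa^s\fb^t)\subseteq\tau(\sD,\fa^s\fb^t)\subseteq\tau(\fa^s)\tau(\fb^t)$.
\end{theorem}

\begin{proof}
We may assume that $S$ and $R$ are local, with $\dim R\le d$. If $\fj=R$, then $R$ is regular and $\sD=\sC$, so assume that $\fj$ is proper. By Theorem~\ref{thm:main} and Lemma~\ref{lem:compare}, it is enough to find an integer $C$ such that
\begin{equation}\label{eq:goal}
\fj^{\ceil{c(q-1)}+C}\subseteq\fj_e\qquad\text{for all }e>0.
\end{equation}
This can be checked after the faithfully flat extension $R\to R[z]_{\mathfrak mR[z]}$, so we may assume that the residue field $\kappa$ is infinite. If $\fq$ is a reduction of $\fj$, then there is a $C'$ with $\fj^{N+C'}\subseteq\fq^N$ for all $N$. So it suffices to prove \eqref{eq:goal} with a reduction $\fq$ in place of $\fj$ on the left.

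(a) Choose a reduction $\fq=(y_1,\dots,y_d)$. By Proposition~\ref{prop:elements}(b), it suffices to show that $y^\nu\in\fq^{[q-1]}$ whenever $|\nu|\ge cq$. We use induction on $e$, the case $e=0$ being trivial. Put $q'=q/p$, so that $cq=(p+d-2)q'$. Then
\[
\sum_i\floor{\nu_i/q'}>|\nu|/q'-d\ge p-2.
\]
Hence $\nu=q'\beta+\nu'$ with $\beta,\nu'\in\mathbb N^d$ and $|\beta|=p-1$. We have $|\nu'|\ge(d-1)q'\ge cq'$. By induction, $y^\nu\in(\fq^{p-1})^{[q']}\fq^{[q'-1]}=\fq^{[q-1]}$.

(b) Let $Y$ be the blowup of $\fj$. Its closed fiber $Y_0$ has dimension at most $d-1$. Let $W\subseteq Y_0$ be closed. By Kleiman's dimension theorem for general translates \cite{Kle}, which holds in every characteristic,
\[
\dim\big(W\cap h^{-1}(\gamma Z)\big)\le\dim W-2
\]
for general $\gamma\in\Gamma(\kappa)$. So there are $c=\ceil{d/2}$ translates of $Z$ whose preimages have no common point in $Y_0$. Lift the corresponding matrices to $R$. We obtain pencil ideals $\fd_1,\dots,\fd_c$ whose sum $\fq$ satisfies $\fq\sO_Y=\fj\sO_Y$. Thus $\fq$ is a reduction of $\fj$. By Proposition~\ref{prop:elements}(c),
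\[
\fq^{c(q-1)}\subseteq\fd_1^{q-1}+\dots+\fd_c^{q-1}\subseteq\fj_e.
\]

The final assertion follows from (b), \eqref{eq:closure} and \eqref{eq:smolkin}.
\end{proof}

\section{Reduction from characteristic zero}

In this section $R$ is a normal domain of finite type over a field $k$ of characteristic zero. We fix a presentation of $R$, with Jacobian matrix $M$ and Jacobian ideal $\fj$. All formal products have rational exponents. We spread our data out over a finitely generated $\mathbb Z$-subalgebra of $k$. A subscript $\kappa$ denotes the fiber over a closed point with residue field $\kappa$. The phrase ``for $p\gg0$'' means ``for all closed points in a dense open set.'' The ring $R_\kappa$ is then normal, and we argue on each of its connected components.

Fix an effective canonical divisor $K$ and put $\omega=R(K)$. For a formal product $\ub$, take a log resolution $\pi\colon Y\to\Spec R$ and let $E$ be the $\mathbb Q$-divisor on $Y$ defined by $\ub$. The \emph{multiplier module} is $\sJ(\omega,\ub)=\pi_*\omega_Y(-\floor{E})$.

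Let $T_e\colon F^e_*\omega_\kappa\to\omega_\kappa$ be the trace of Frobenius, extended to the function field. Duality gives
\[
\sC_e^{R_\kappa}=T_e\cdot R_\kappa((1-q)K_\kappa).
\]
The \emph{test module} $\tau(\omega_\kappa,\prod\fb_i^{t_i})$ is the smallest nonzero submodule of $\omega_\kappa$ that is stable under $T_e\cdot\prod\fb_i^{\ceil{t_i(q-1)}}$ for all $e$. We use the theorem that
\begin{equation}\label{eq:reduction}
\sJ(\omega,\ub)_\kappa=\tau(\omega_\kappa,\ub_\kappa)\qquad\text{for }p\gg0.
\end{equation}
This is the correspondence for pairs of \cite[Theorem 6.8]{HY} and \cite[Theorem 3.2]{Tak04}, as stated in \cite[\S1]{Tak13}. To see this, apply that correspondence to the boundary $\operatorname{div}(g)-K$ for a nonzero $g\in R(-K)$, and divide both sides by $g$.

\begin{lemma}\label{lem:bertini}
Given $\ub$, there is a pencil ideal such that $\delta=\delta_{00}\delta_{11}$ is nonzero and $\sJ(\omega,\delta^{1/2}\ub)=\sJ(\omega,\fj\,\ub)$.
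\end{lemma}

\begin{proof}
Let $\pi\colon Y\to\Spec R$ be a log resolution of $\fj\,\ub$, with associated $\mathbb Q$-divisor $E$. Use the notation of \S\ref{ss:grass}, and let $H$ be half the divisor of $\alpha_{A_0}\alpha_{A_1}\beta_{B_0}\beta_{B_1}$ on $\mathbb G$. Then
\[
\sJ(\omega,\delta^{1/2}\ub)=\pi_*\big(\omega_Y\otimes\sJ(Y,E+h^*H)\big).
\]
So it suffices to show that $\sJ(Y,E+h^*H)=\sO_Y(-\floor E)$ after replacing $H$ by a general $\Gamma$-translate. We may check this over $\overline k$, since $\Gamma(k)$ is dense in $\Gamma$.

A Schubert divisor in a Grassmannian is locally a generic determinantal hypersurface times an affine space, so it has canonical singularities. By inversion of adjunction, it forms a plt pair with the Grassmannian. The average of two distinct such divisors is therefore a klt boundary. Hence $(\mathbb G,H)$ is klt.

On $Y\times\mathbb G$, the sum of the pullbacks of $E$ and $H$ thus has multiplier ideal $\sO(-\floor E\times\mathbb G)$. The morphism $\Gamma\times Y\to Y\times\mathbb G$ given by $(\gamma,y)\mapsto(y,\gamma h(y))$ is smooth. Multiplier ideals commute with smooth pullback and with restriction to a general fiber of $\Gamma\times Y\to\Gamma$, which gives the claim. See \cite[\S9.5]{Laz} for these two facts and for the product formula.
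\end{proof}

\begin{theorem}\label{thm:modp}
Let $\ua$ be a formal product on $R$. Suppose that $c>1$, or that $c=1$ and $R$ is $\mathbb Q$-Gorenstein. Then $\tau(\fj_\kappa^{\,c}\ua_\kappa)\subseteq\tau(\sD,\ua_\kappa)$ for $p\gg0$.
\end{theorem}

\begin{proof}
Choose $N>0$ with $1+1/N\le c$ in the first case, and with $NK$ Cartier in the second. Put $L=R(-NK)\subseteq R$, and apply Lemma~\ref{lem:bertini} to $\ub=L^{1/N}\ua$. Now reduce modulo $p\gg0$ and drop the subscript $\kappa$. We still have $L=R(-NK)$.

Put $n_e=\ceil{(q-1)/N}$ and $\sB_e=T_e\cdot L^{n_e}$. Since $L^{n_e}\subseteq R((1-q)K)$, these groups form a Cartier algebra $\sB\subseteq\sC$. For any formal product $\underline{\fc}$, minimality gives $\tau(\sB,\underline{\fc})=\tau(\omega,L^{1/N}\underline{\fc})$. Therefore
\[
\tau(\sB,\fj\,\ua)=\tau(\sB,\delta^{1/2}\ua)\subseteq\tau(\delta^{1/2}\ua)\subseteq\tau(\sD,\ua).
\]
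The equality follows from \eqref{eq:reduction} and Lemma~\ref{lem:bertini}. The last containment follows from Theorem~\ref{thm:main}, because $\delta^{\ceil{(q-1)/2}}\in\fj_e$ by Proposition~\ref{prop:elements}(c).

It remains to show that $\tau(\fj^{\,c}\ua)\subseteq\tau(\sB,\fj\,\ua)$. If $NK$ is Cartier, then $L\cdot R((1-q)K)\subseteq L^{n_e}$, and Lemma~\ref{lem:compare} gives the containment with $c=1$. In general, by the same lemma, it suffices to find $g\ne0$ such that
\begin{equation}\label{eq:approx}
g\,\fj^{\,n_e}R((1-q)K)\subseteq L^{n_e}\qquad\text{for all }e>0.
\end{equation}
Fix a nonzero $g_0\in R(-K)$, and let $a\in R((1-q)K)$. Then $(g_0a)^N\in R(-qNK)$, so $\sC_e((g_0a)^N)\subseteq L$ by \eqref{eq:div}. As $\fj^{[q]}\subseteq\fs_e$, Lemma~\ref{lem:stable} gives $\fj^{[q]}(g_0a)^N\subseteq L^q$. Taking integral closures and $N$-th roots, we get
\[
g_0a\,\fj^{\,n_e+1}\subseteq\overline{L^{\floor{q/N}}}.
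\]
By Rees's theorem there is a $C$ with $L^C\,\overline{L^i}\subseteq L^i$ for all $i$. Since $\floor{q/N}+1\ge n_e$, any nonzero $g\in g_0\,\fj\,L^{C+1}$ satisfies \eqref{eq:approx}.
\end{proof}

\section{Sharpness of the correction terms}

We use Fedder's description of $\sC_e$ \cite{Fed}. If $R=S/(f_1,\dots,f_r)$ is a complete intersection in a polynomial ring, then $\sC_e^R$ consists of the maps induced by $\psi\cdot(f_1\cdots f_r)^{q-1}$ for $\psi\in\sC_e^S$.

\subsection{Hermitian hypersurfaces}
Diagonal hypersurfaces in small characteristic are known to have test ideals that are not integrally closed \cite{McD}. The following ones show that Theorem~\ref{thm:exponent}(a) is optimal, already for $\fa=\fb=R$.

\begin{theorem}\label{thm:hermitian}
Let $d\ge2$, let $Q=p^{e_0}>1$, and let
\[
R=\mathbb F_p[x_0,\dots,x_d]/(x_0^{Q+1}+\dots+x_d^{Q+1}).
\]
\begin{enumerate}
\item[(a)] If $c<1+(d-2)/p$ and $Q$ is large enough, then $\tau(\fj^{\,c})\not\subseteq\tau(R)^2$.
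\item[(b)] If $d\ge3$ and $Q\ge3p$, then $\overline{\fj}\,\tau(R)\not\subseteq\tau(R)^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $S$ for the polynomial ring and $f$ for the equation. We have $\fj=(x_0^Q,\dots,x_d^Q)$, so $R$ is a normal domain with an isolated singularity. Put $a=Q/p$ and $\fn=(x_0^a,\dots,x_d^a)\subseteq S$.

Since $f\in\fn^{[p]}$, we have $f^{q-1}\in(\fn^{p-1})^{[q]}$ for every $e>0$. So every map in $\sC_e$ has image in $\fn^{p-1}R$. Hence $\tau(R)\subseteq\fn^{p-1}R$.

Next we show that $\tau(R)$ contains $\fb=(x_0^{Q-1},\dots,x_d^{Q-1})$. Let $\Phi\in\sC_{e_0}^S$ send $(x_0\cdots x_d)^{Q-1}$ to $1$ and the other monomials with exponents less than $Q$ to $0$. Let $\vp$ be the map induced on $R$ by $\Phi\cdot f^{Q-1}$. From
\[
f^{Q-1}=\sum_{|\nu|=Q-1}\binom{Q-1}{\nu}x^{Q\nu}x^{\nu}
\]
we get $\vp((x_1\cdots x_d)^{Q-1})=x_0^{Q-1}$. Thus, for $i\geq1$ and $z\in\fb^{i-1}$,
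\[
zx_0^{Q-1}=\vp\big(z^Q(x_1\cdots x_d)^{Q-1}\big)\in\vp(\fb^{i+1}).
\]
By symmetry, $\fb^i\subseteq\vp(\fb^{i+1})$. Since the singularity is isolated, $\tau(R)$ contains a power of $\fb$. Descending induction on $i$ now gives $\fb\subseteq\tau(R)$.

Let $w=x_1^{(p-2)a}(x_1\cdots x_d)^{a-1}$. The monomial $x_0^{Q-1}w$ has all exponents less than $Q$, and its $\fn$-adic order is $2p-3$. So it does not lie in the monomial ideal $\fn^{2p-2}+\fn^{[p]}$, which contains $f$. Therefore
\[
w\,\tau(R)\not\subseteq\tau(R)^2.
\]
The degree of $w$ is $N=(p+d-2)a-d$, and $w^Q\in\fj^N$. Lemma~\ref{lem:compare} gives $w\,\tau(R)\subseteq\tau(\fj^{N/Q})$. Since $N/Q=1+(d-2)/p-d/Q$, this proves (a). If $d\geq3$ and $a\ge3$, then $N\ge Q$. In that case $w\in\overline{\fj}$, which proves (b).
\end{proof}

\subsection{Equations that are linear in some of the variables}
Let $P$ be a polynomial ring over a perfect field, and let $G$ be an $r\times n$ matrix of rank $r$ over $P$. Put $f_i=\sum_jG_{ij}u_j\in P[u_1,\dots,u_n]$, and assume that $R=P[u]/(f_1,\dots,f_r)$ is a reduced complete intersection of codimension $r$. Let $F=(f_1\cdots f_r)^{q-1}$. Let $\fc_e\subseteq P$ be the ideal generated by the coefficients of $F$ modulo $(u_1^q,\dots,u_n^q)$.

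\begin{proposition}\label{prop:exact}
For $z\in P$ the following are equivalent:
\begin{enumerate}
\item[(i)] $z\in\fc_e$;
\item[(ii)] $z\in\fj_e$;
\item[(iii)] $\sC_e\cdot z\subseteq\sD_e$;
\item[(iv)] $\sC_e(zab)\subseteq\sC_e(a)\,\sC_e(b)$ for all $a,b\in R$.
\end{enumerate}
\end{proposition}

\begin{proof}
The generators of $\fc_e$ are coefficients of $(\ell_1\cdots\ell_r)^{q-1}$, so (i) implies (ii). Theorem~\ref{thm:main} shows that (ii) implies (iii), and Definition~\ref{def:D} shows that (iii) implies (iv).

Assume (iv), and let $\rho\colon R\to P$ be reduction modulo the $u_j$. For $y\in P[u]$, Fedder's description gives $\rho(\sC_e(y))=\sC_e^P(\fc)$, where $\fc$ is generated by the coefficients of $Fy$ modulo $(u_1^q,\dots,u_n^q)$.

We may assume that the minor $\delta$ of the first $r$ columns of $G$ is nonzero. Put $b=\delta\,(u_{r+1}\cdots u_n)^{q-1}$. By \eqref{eq:glynn}, $Fb\equiv\delta^q(u_1\cdots u_n)^{q-1}$ modulo $(u_1^q,\dots,u_n^q)$. Hence, for $a\in P$,
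\[
\rho(\sC_e(a))=\sC_e^P(a\fc_e),\qquad\rho(\sC_e(b))=\delta P,\qquad\rho(\sC_e(zab))=\delta\,\sC_e^P(za).
\]
So (iv) gives $\sC_e^P(za)\subseteq\sC_e^P(a\fc_e)$ for all $a\in P$.

Let $\fn$ be a maximal ideal of $P$ and let $q'\ge q$ be a power of $p$. By what we have just shown, $a\fc_e\subseteq\fn^{[q']}$ implies $az\in\fn^{[q']}$. The ring $P/\fn^{[q']}$ is Artinian Gorenstein, so duality gives $z\in\fc_e+\fn^{[q']}$. Krull's intersection theorem now gives $z\in\fc_e$.
\end{proof}

Both rings below are strongly $F$-regular, by the following criterion \cite[Theorem 3.3]{HH89}: it suffices to find a regular element $g$ such that $R_g$ is regular and $1\in\sC_1(g)$. By Lemma~\ref{lem:principal}, condition (iv) is then a statement about test ideals.

\begin{example}\label{ex:cubic}
Let $G=(w_1^3,w_2^3,w_3^3,w_4)$ over $P=\mathbb F_p[w_1,\dots,w_4]$. The criterion applies with $g=w_1$, using the monomial $w_1(u_4w_4)^{p-1}$ of $gF$. Here $\fc_1=(w_1^3,w_2^3,w_3^3,w_4)^{p-1}$, and $x=w_1w_2w_3$ lies in $\overline{\fj}$.

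If $p\equiv2\pmod3$, then $3\floor{p/3}=p-2$, so $x^p\notin\fc_1$. By Proposition~\ref{prop:exact}, there are nonzero $a,b\in R$ with
\[
\overline{\fj}\,\tau(a^{1/p}b^{1/p})\not\subseteq\tau(a^{1/p})\,\tau(b^{1/p}).
\]
So the formula with $\overline{\fj}$ fails for infinitely many reductions of one hypersurface over $\mathbb Z$.
\end{example}

\begin{example}\label{ex:codim2}
Let $p\geq5$, and let $G$ be a $2\times4$ matrix of indeterminates over $\mathbb F_p$. Then $\dim R=10$. The criterion applies with $g=u_1$, using the monomial $u_1(G_{12}u_2G_{23}u_3)^{p-1}$ of $gF$. Put $N=3(p-1)/2$. We claim that there are nonzero $a,b\in R$ with
\begin{equation}\label{eq:codim2}
\tau(\fj^{N/p}a^{1/p}b^{1/p})\not\subseteq\tau(a^{1/p})\,\tau(b^{1/p}).
\end{equation}
For $p\ge19$ we have $N/p\ge1+8/p$, so Theorem~\ref{thm:exponent}(a) does not extend to codimension two. Moreover, for $c<3/2$, the excluded primes in Theorem~\ref{thm:modp} cannot be chosen independently of the ideals and exponents.

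Let $\Delta_{ij}$ be the minors of $G$. Since $N\le2p-4$, the monomial $(\Delta_{12}\Delta_{34})^{p-2}$ has a divisor $z$ of degree $N$ in the minors. We have $z\in\fj^N$, so $\sC_1(zab)=\tau((zab)^{1/p})$ lies in the left side of \eqref{eq:codim2}. By Proposition~\ref{prop:exact}, it therefore suffices to show that $z\notin\fc_1$. We may check this over $k=\overline{\mathbb F}_p$.

Let $V$ be the $k$-span of the coefficients $c_\mu$ of $u^\mu$ in $F$ with all $\mu_j<p$. For a $4\times2$ matrix $B$, \eqref{eq:glynn} gives
\[
\det(GB)^{p-1}=\sum_\mu c_\mu\theta_\mu(B),
\]
where $\theta_\mu$ is the coefficient of $(\eta_1\eta_2)^{p-1}$ in $\prod_j(B_{j1}\eta_1+B_{j2}\eta_2)^{\mu_j}$. The polynomials $\theta_\mu$ are nonzero and have distinct multidegrees. So $V$ is spanned by the $\SL_4$-translates of $\Delta_{12}^{p-1}$.

Suppose $z\in\fc_1$. By degrees, $z\in V\cdot P_{p-1}$. The $\SL_2$-module $P_{p-1}$ is semisimple, being a polynomial representation of $\GL_2$ of degree less than $p$. Since $z$ and the elements of $V$ are invariant, it follows that $z\in V\cdot P^{\SL_2}$. By \cite{DP}, $P^{\SL_2}=k[\Delta_{ij}]/(\Pi)$, where
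\[
\Pi=\Delta_{12}\Delta_{34}-\Delta_{13}\Delta_{24}+\Delta_{14}\Delta_{23}.
\]
Treating the $\Delta_{ij}$ as variables, let $\Omega$ be the $\SL_4$-invariant differential operator $\Pi(\partial)$. For a form $y$ we have $\Omega(\Pi y)=\Pi\,\Omega y+(\deg y+3)y$. Hence $\Omega^j(\Pi y)=j(j+2)\Omega^{j-1}y$ when $\deg y=2j-2$.

Taking $j=p-2$, we see that $\Omega^{p-2}$ is an invariant linear functional on the part of $k[\Delta_{ij}]/(\Pi)$ of degree $2p-4$. It kills the multiples of $\Delta_{12}^{p-1}$. By invariance, it kills the multiples of every element of $V$. But its value on $(\Delta_{12}\Delta_{34})^{p-2}$, which is a multiple of $z$, is $((p-2)!)^2\ne0$. This contradiction proves the claim.
\end{example}

\section{Characterizing regular rings by subadditivity}

Throughout this section we fix $q=p^e>1$. We consider the following condition on a ring $R$:
\begin{equation}\label{eq:star}
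\sC_e(fg)\subseteq\sC_e(f)\,\sC_e(g)\qquad\text{for all }f,g\in R.\tag{$\ast$}
\end{equation}
It passes to localizations. If $R$ is a domain, then it extends to all $f,g$ in the fraction field, because $\sC_e(h^qf)=h\,\sC_e(f)$.

\begin{theorem}\label{thm:converse}
For an $F$-finite ring $R$, the following are equivalent:
\begin{enumerate}
\item[(i)] $R$ is regular;
\item[(ii)] $\sD=\sC$;
\item[(iii)] $\sD_e=\sC_e$;
\item[(iv)] $R$ satisfies \eqref{eq:star};
\item[(v)] $R$ is reduced, and $\tau(f^{1/q}g^{1/q})\subseteq\tau(f^{1/q})\,\tau(g^{1/q})$ for all regular elements $f,g$.
\end{enumerate}
\end{theorem}

We first treat the case where $\sC_e$ has a single generator. We then reach that case by a small birational modification.

\begin{lemma}\label{lem:cyclic}
Let $R$ be a local domain satisfying \eqref{eq:star}. If $\sC_e=\Phi\cdot R$ for some $\Phi$, then $R$ is regular.
\end{lemma}

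\begin{proof}
Write $F^e_*R=R^a\oplus U$, where $U$ has no free summand. The trace ideal $\mathfrak t=\sum_{\lambda\in\Hom(U,R)}\lambda(U)$ is then proper. For $f\in U$ we have $\sC_e(f)\subseteq\mathfrak t$.

Let $\lambda\colon U\to R$ be a linear map, and extend it by zero on $R^a$. Then $\lambda=\Phi\cdot g$ for some $g\in R$. We have $\sC_e(g)=\Phi(gR)=\lambda(U)\subseteq\mathfrak t$. So, for $f\in U$,
\[
\lambda(f)=\Phi(fg)\in\sC_e(f)\,\sC_e(g)\subseteq\mathfrak t^2.
\]
Hence $\mathfrak t=\mathfrak t^2$, and $\mathfrak t=0$ by Nakayama's lemma. Since $U$ is torsion-free, this forces $U=0$. Kunz's theorem now shows that $R$ is regular.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $(R,\mathfrak m)$ be a local ring satisfying \eqref{eq:star}. Then $R$ is a normal domain, and $f\in\overline{\sC_e(f)^q}$ for every $f\in R$.
\end{lemma}

\begin{proof}
The ideal $\sC_e(1)$ is nonzero, because $F^e_*R$ has full support. By \eqref{eq:star} it equals its square, so it is the unit ideal. Thus $R$ is $F$-split, and hence reduced.

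Choose a regular element $z\in\fs_e$. By Lemma~\ref{lem:stable} and \eqref{eq:star},
\[
zf^i\in\sC_e(f^i)^{[q]}\subseteq\big(\sC_e(f)^q\big)^i\qquad\text{for all }i\geq 1.
\]
Therefore $f\in\overline{\sC_e(f)^q}$.

Let $\fc\neq0$ be the conductor of $R$. Suppose $f\in\fc$, $\vp\in\sC_e$, and $b$ lies in the normalization. Then $b\vp(f)=\vp(b^qf)\in R$. Thus $\sC_e(\fc)\subseteq\fc$, and so $\fc\subseteq\overline{\fc^q}$. Iterating, $\fc\subseteq\overline{\fc^{q^j}}$ for all $j$. Since $\bigcap_i\overline{\mathfrak m^i}=0$, we conclude that $\fc=R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Lemma~\ref{lem:stable} shows that (i) implies (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate, and (i) implies (v) by (ii) and \eqref{eq:smolkin}.

Assume (v). Taking $f=g=1$ gives $\tau(R)=\tau(R)^2$. As $\tau(R)$ contains a regular element, $R$ is strongly $F$-regular. Lemma~\ref{lem:principal} now gives \eqref{eq:star} for regular elements. Since $R$ is a product of domains, (iv) follows.

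It remains to show that (iv) implies (i). We may assume that $R$ is local. By Lemma~\ref{lem:normal}, it is a normal domain; let $\mathcal K$ be its fraction field. The space $\sC_e^{\mathcal K}$ is one-dimensional under premultiplication. A map in it preserves $R$ if and only if it preserves all localizations of $R$ at primes of height one. Hence $\sC_e^R=\Psi\cdot L$ for some $\Psi\in\sC_e^{\mathcal K}$ and some divisorial fractional ideal $L$. After rescaling $\Psi$, we may assume that $L\subseteq R$.

Let $\pi\colon Y\to\Spec R$ be the normalized blowup of $L$. Let $B$ be the local ring of $Y$ at a point over the closed point of $\Spec R$.

\emph{Step 1: $\pi$ contracts no divisor.} By \eqref{eq:div} we have $\sC_e(L^{(qi)})\subseteq L^{(i)}$, where $L^{(i)}$ is the $i$-th symbolic power. Lemma~\ref{lem:normal} gives $L^{(qi)}\subseteq\overline{(L^{(i)})^q}$. By induction on $j$,
\[
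L^{(i)}\subseteq\overline{L^i}=H^0(Y,L^i\sO_Y)\qquad\text{for }i=q^j.
\]
Suppose $D\subseteq Y$ is a prime divisor whose image has codimension at least two. The invertible sheaf $L\sO_Y$ is ample, so $L^i\sO_Y(D)$ is globally generated for $i\gg0$. It then has a section that is not a section of $L^i\sO_Y$. This section lies in $L^{(i)}$, because $\pi$ is an isomorphism over the points of codimension one. For $i=q^j$ this is a contradiction.

\emph{Step 2: $B$ is regular.} By Step 1, each localization of $B$ at a prime of height one is a localization of $R$ at a prime of height one. Since $B$ is normal and $LB$ is principal, it follows that
\[
\sC_e^B=\Psi\cdot LB.
\]
So $\sC_e^B$ has a single generator. It contains $\sC_e^R$, and each of its elements is a sum of maps $\vp\cdot b$ with $\vp\in\sC_e^R$ and $b\in B$. For $f\in\mathcal K$, condition \eqref{eq:star} gives
\[
\vp(bf)\in\sC_e^R(b)\,\sC_e^R(f)\subseteq B\,\sC_e^R(f).
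\]
We conclude that
\begin{equation}\label{eq:extend}
\sC_e^B(f)=\sC_e^R(f)\,B\qquad\text{for all }f\in\mathcal K.
\end{equation}
In particular, $B$ satisfies \eqref{eq:star}. By Lemma~\ref{lem:cyclic}, $B$ is regular.

\emph{Step 3: $B=R$.} Let $L^{-1}=(R:_{\mathcal K}L)$, and let $f\in(L^{-1})^q$. By \eqref{eq:div} and \eqref{eq:extend}, $\sC_e^B(f)\subseteq L^{-1}B$. Since $B$ is regular, this gives $f\in(L^{-1}B)^{[q]}$. As $LB$ is principal, the ideal $\fb=LL^{-1}B$ of $B$ therefore satisfies $\fb^q=\fb^{[q]}$.

It follows that $\fb^{q^j}=\fb^{[q^j]}$ for all $j$, so the number of generators of $\fb^{q^j}$ is bounded. If $\fb$ were proper, its analytic spread would be at most one, and hence so would its height. But $LL^{-1}$ lies in no height one prime of $R$, so by Step 1 the ideal $\fb$ lies in no height one prime of $B$. Thus $\fb=B$.

Since $B$ dominates $R$, we get $LL^{-1}=R$. Hence $L$ is principal, $\pi$ is an isomorphism, and $R=B$ is regular.
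\end{proof}

\begin{remark}
The use of analytic spread in Step 3 resembles an argument, credited in \cite[\S5]{CRS} to Linquan Ma, that diagonally $F$-regular local rings have torsion-free class group. Fractional exponents are essential in the analogous question for multiplier ideals: with integer exponents, subadditivity holds on every log terminal surface \cite[Theorem 2.2]{TW}.
\end{remark}

\begin{corollary}
In Setting~\ref{set:main}, let $\mathfrak z$ be the largest ideal such that $\mathfrak z\,\tau(\fa^s\fb^t)\subseteq\tau(\fa^s)\tau(\fb^t)$ for all $\fa^s\fb^t$. Then $V(\mathfrak z)$ is the singular locus of $R$.
\end{corollary}

\begin{proof}
We have $\fj\subseteq\mathfrak z$ by Takagi's formula, which in this setting follows from Theorem~\ref{thm:main}, Proposition~\ref{prop:elements}(a) and Lemma~\ref{lem:compare}. Conversely, if a prime $\mathfrak p$ does not contain $\mathfrak z$, then $R_{\mathfrak p}$ satisfies condition (v) of Theorem~\ref{thm:converse}. Hence $R_{\mathfrak p}$ is regular.
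\end{proof}

\begin{thebibliography}{HTW20}

\bibitem[Bli13]{Bli} M.~Blickle, \emph{Test ideals via algebras of $p^{-e}$-linear maps}, J. Algebraic Geom. \textbf{22} (2013), 49--83.

\bibitem[BMS08]{BMS} M.~Blickle, M.~Musta\c t\u a, and K.~E. Smith, \emph{Discreteness and rationality of $F$-thresholds}, Michigan Math. J. \textbf{57} (2008), 43--61.

\bibitem[CS20]{CRS} J.~Carvajal-Rojas and D.~Smolkin, \emph{The uniform symbolic topology property for diagonally $F$-regular algebras}, J. Algebra \textbf{548} (2020), 25--52.

\bibitem[DP76]{DP} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

\bibitem[DEL00]{DEL} J.-P. Demailly, L.~Ein, and R.~Lazarsfeld, \emph{A subadditivity property of multiplier ideals}, Michigan Math. J. \textbf{48} (2000), 137--156.

\bibitem[ELS01]{ELS} L.~Ein, R.~Lazarsfeld, and K.~E. Smith, \emph{Uniform bounds and symbolic powers on smooth varieties}, Invent. Math. \textbf{144} (2001), 241--252.

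\bibitem[Eis10]{Eis} E.~Eisenstein, \emph{Generalizations of the restriction theorem for multiplier ideals}, arXiv:1001.2841.

\bibitem[Fed83]{Fed} R.~Fedder, \emph{$F$-purity and rational singularity}, Trans. Amer. Math. Soc. \textbf{278} (1983), 461--480.

\bibitem[Gly98]{Gly} D.~G. Glynn, \emph{The modular counterparts of Cayley's hyperdeterminants}, Bull. Austral. Math. Soc. \textbf{57} (1998), 479--492.

\bibitem[HY03]{HY} N.~Hara and K.-i. Yoshida, \emph{A generalization of tight closure and multiplier ideals}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3143--3174.

\bibitem[HTW20]{HTW} D.~J. Hern\'andez, P.~Teixeira, and E.~E. Witt, \emph{Frobenius powers}, Math. Z. \textbf{296} (2020), 541--572.

\bibitem[HH89]{HH89} M.~Hochster and C.~Huneke, \emph{Tight closure and strong $F$-regularity}, M\'em. Soc. Math. France \textbf{38} (1989), 119--133.

\bibitem[HH02]{HH02} M.~Hochster and C.~Huneke, \emph{Comparison of symbolic and ordinary powers of ideals}, Invent. Math. \textbf{147} (2002), 349--369.

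\bibitem[Kle74]{Kle} S.~L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem[Kun69]{Kun69} E.~Kunz, \emph{Characterizations of regular local rings of characteristic $p$}, Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Kun76]{Kun76} E.~Kunz, \emph{On Noetherian rings of characteristic $p$}, Amer. J. Math. \textbf{98} (1976), 999--1013.

\bibitem[Laz04]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, Berlin, 2004.

\bibitem[McD03]{McD} M.~A. McDermott, \emph{Test ideals in diagonal hypersurface rings, II}, J. Algebra \textbf{264} (2003), 296--304.

\bibitem[Sch11]{Sch} K.~Schwede, \emph{Test ideals in non-$\mathbb Q$-Gorenstein rings}, Trans. Amer. Math. Soc. \textbf{363} (2011), 5925--5941.

\bibitem[Smo20]{Smo20} D.~Smolkin, \emph{A new subadditivity formula for test ideals}, J. Pure Appl. Algebra \textbf{224} (2020), 1132--1172; arXiv:1805.08739.

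\bibitem[Smo24]{Smo24} D.~Smolkin, \emph{Diagonal $F$-splitting and symbolic powers of ideals}, \'Epijournal G\'eom. Alg\'ebrique \textbf{8} (2024), Art.~1.

\bibitem[SH06]{SH} I.~Swanson and C.~Huneke, \emph{Integral closure of ideals, rings, and modules}, Cambridge University Press, 2006.

\bibitem[Tak04]{Tak04} S.~Takagi, \emph{An interpretation of multiplier ideals via tight closure}, J. Algebraic Geom. \textbf{13} (2004), 393--415.

\bibitem[Tak06]{Tak06} S.~Takagi, \emph{Formulas for multiplier ideals on singular varieties}, Amer. J. Math. \textbf{128} (2006), 1345--1362.

\bibitem[Tak13]{Tak13} S.~Takagi, \emph{A subadditivity formula for multiplier ideals associated to log pairs}, Proc. Amer. Math. Soc. \textbf{141} (2013), 93--102.

\bibitem[TW04]{TW} S.~Takagi and K.-i. Watanabe, \emph{When does the subadditivity theorem for multiplier ideals hold?}, Trans. Amer. Math. Soc. \textbf{356} (2004), 3951--3961.

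\end{thebibliography}

\end{document}
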